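\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large A short classification of the rational solutions\\[1mm]
of the Noumi and Yamada system of type $A_4^{(1)}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:}\,
We give a short, self-contained proof of Matsuda's classification of the
rational solutions of the Noumi and Yamada system of type $A_4^{(1)}$.
The poles of a rational solution are counted by five nonnegative integers.
These satisfy an identity which makes them vanish when the parameters are
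nonnegative. The argument extends to every type $A_{2n}^{(1)}$.

\section*{Introduction}

The six Painlev\'e equations came out of the search by Painlev\'e and Gambier
\cite{Painleve,Gambier} for second order equations whose solutions have no
movable branch points. The fourth is
$$
P_{\mathrm{IV}}:\quad
y''=\frac{(y')^2}{2y}+\frac32y^3+4ty^2+2(t^2-\alpha)y+\frac{\beta}{y}.
$$
Its general solution is transcendental, but it has rational solutions for
special parameters. Murata \cite{Murata} found all of them, and Okamoto
\cite{Okamoto} described the B\"acklund transformations of $P_{\mathrm{IV}}$
by the affine Weyl group of type $A_2^{(1)}$.

Noumi and Yamada \cite{NY} introduced higher order systems with symmetry of
type $A_l^{(1)}$. For even $l$ they generalize $P_{\mathrm{IV}}$, and they are
equivalent to the dressing chains of odd period studied by Veselov and Shabat
\cite{VS} and by Adler \cite{Adler}. The system with $l=4$ is
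\begin{equation*}
A_4^{(1)}(\alpha):\quad
\begin{cases}
f_i'=f_i(f_{i+1}-f_{i+2}+f_{i+3}-f_{i+4})+\alpha_i \qquad (i\in\Z/5\Z),\\
f_0+f_1+f_2+f_3+f_4=t,
\end{cases}
\end{equation*}
where ${}'=d/dt$ and $\alpha=(\alpha_0,\dots,\alpha_4)\in\C^5$.
Adding the equations gives $\sum_i\alpha_i=1$, which we assume throughout.

The B\"acklund transformations are the compositions of the following maps
$s_0,\dots,s_4,\pi$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$x$ & $f_i$ & $f_{i\pm1}$ & $f_{i\pm2}$ &
$\alpha_i$ & $\alpha_{i\pm1}$ & $\alpha_{i\pm2}$\\
\hline\hline
$s_i(x)$ & $f_i$ & $f_{i\pm1}\pm\alpha_i/f_i$ & $f_{i\pm2}$ &
$-\alpha_i$ & $\alpha_{i\pm1}+\alpha_i$ & $\alpha_{i\pm2}$\\
\hline
\end{tabular}
\\[2mm]
$\pi(f_j)=f_{j+1},\qquad \pi(\alpha_j)=\alpha_{j+1}.$
\end{center}
When $f_i\equiv0$ we have $\alpha_i=0$, and $s_i$ is taken to be the identity.
These maps send solutions to solutions (\cite{NY}; see also Section 1.1), and
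$s_i^2=\pi^5=1$. A B\"acklund transformation which takes $\alpha$ to
$\tilde\alpha$ is therefore a bijection from the rational solutions of
$A_4^{(1)}(\alpha)$ to those of $A_4^{(1)}(\tilde\alpha)$.

Our purpose is to give a simple proof of the following theorem of Matsuda
\cite{Matsuda}.

\begin{theorem}
\label{thm:main}
Every rational solution $f=(f_0,\dots,f_4)$ of $A_4^{(1)}(\alpha)$ is carried
by a B\"acklund transformation to one of three solutions:
\begin{align*}
&\text{\rm Type A}& f&=(t,0,0,0,0), & \alpha&=(1,0,0,0,0),\\
&\text{\rm Type B}& f&=(\tfrac t3,\tfrac t3,\tfrac t3,0,0), &
\alpha&=(\tfrac13,\tfrac13,\tfrac13,0,0),\\
&\text{\rm Type C}& f&=(\tfrac t5,\tfrac t5,\tfrac t5,\tfrac t5,\tfrac t5), &
\alpha&=(\tfrac15,\tfrac15,\tfrac15,\tfrac15,\tfrac15).
\end{align*}
A rational solution exists precisely in the following cases:
\begin{enumerate}
\item[\rm(1)] all the $\alpha_i$ are integers;
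\item[\rm(2)] for some $i$, the vector
$(\alpha_i,\alpha_{i+1},\dots,\alpha_{i+4})$ is congruent modulo $\Z$ to
$$\pm\tfrac13(1,1,1,0,0)\quad\text{or}\quad\pm\tfrac13(1,-1,-1,1,0);$$
\item[\rm(3)] for some $i$ and some $j\in\{1,2,3,4\}$, that vector is
congruent modulo $\Z$ to
$$\tfrac j5(1,1,1,1,1)\quad\text{or}\quad\tfrac j5(1,2,1,3,3).$$
\end{enumerate}
The rational solution is then unique. It is of Type A in case {\rm(1)},
of Type B in case {\rm(2)} and of Type C in case {\rm(3)}.
\end{theorem}

We know of two earlier routes to this classification. Matsuda \cite{Matsuda}
examines each possible set of poles at infinity, uses Tahara's Laurent series
\cite{Tahara} at the finite poles, and computes the residues of a Hamiltonian
in each case. He then reduces $27+125$ classes of parameters to a short list,
whose members are treated separately.

The second route is due to G\'omez-Ullate, Grandati and Milson \cite{GGM}.
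It builds on Veselov \cite{Veselov} and on \cite{CGGM}, and it covers all the
types $A_{2n}^{(1)}$. They show that the associated Schr\"odinger operators
have trivial monodromy, apply Oblomkov's classification \cite{Oblomkov} of
such operators, classify cycles of Maya diagrams, and compute the action of
the B\"acklund transformations on those cycles. This also expresses the
solutions by Wronskians of Hermite polynomials, which we do not attempt.

The proof below uses only leading Laurent coefficients and partial fractions.
To a rational solution we attach integers $d_i\ge0$ which count its finite
poles, and we show that
\begin{equation}
\label{eq:intro}
\sum_i\Bigl(\alpha_i+\lim_{t\to\infty}\frac{f_i}{t}\Bigr)d_i=0 .
\end{equation}
If all $\alpha_i\ge0$, this identity leads in a few lines to
$d_0=\dots=d_4=0$, and so to $f_i=\alpha_it$. The three solutions and their
parameters are thus found together, with no list of candidate parameters to
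eliminate.

Several ingredients come from earlier work. The variables of Section 1 are
those of \cite{VS,Adler}, and the behaviour at infinity is known
\cite{Veselov,Matsuda}. Propositions \ref{prop:c} and \ref{prop:u} are
essentially due to Veselov \cite[Section 2]{Veselov}; we include their short
proofs. The plan of making the parameters nonnegative and then arguing by
signs is Matsuda's, and \eqref{eq:intro} takes the place of his residue
calculus for the Hamiltonian. A quadratic relation among degrees of
polynomials was combined with a Weyl group action in a similar way by Mukhin
and Varchenko \cite{MV}, for critical points of master functions. What we add
is the identity \eqref{eq:intro} for this system, and the arguments of
Sections 6 and 8 which draw the classification from it.

The sections are arranged as follows. In Sections 1 and 2, we expand a
solution at $t=\infty$ and at $t=c\in\C$. In Section 3, we define the integers
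$d_i$, and in Section 4, we prove \eqref{eq:intro}. In Section 5, we describe
the orbits of real parameters. In Section 6, we find the rational solutions
with nonnegative parameters, and in Section 7, we deduce Theorem
\ref{thm:main}. Section 8, which is not needed for that theorem, treats type
$A_{2n}^{(1)}$.

\section{Meromorphic Solutions at $t=\infty$}

In this section, we rewrite the system as a dressing chain and find the first
terms of a solution at infinity.

\subsection{The dressing chain}

Put $w_i=\frac12(f_i-f_{i+1}+f_{i+2}-f_{i+3}+f_{i+4})$. Then
$$
w_i+w_{i+1}=f_i,\qquad w_{i+1}-w_i=f_{i+1}-f_{i+2}+f_{i+3}-f_{i+4},
$$
so $A_4^{(1)}(\alpha)$ is equivalent to
\begin{equation}
\label{eq:chain}
w_i^2+w_i'=w_{i+1}^2-w_{i+1}'+\alpha_i\quad(i\in\Z/5\Z),
\qquad \sum_iw_i=\frac t2 .
\end{equation}

For $f_i\not\equiv0$, the map $s_i$ replaces $(w_i,w_{i+1})$ by
$(w_i-g,w_{i+1}+g)$, where $g=\alpha_i/f_i$, and fixes the other $w_j$.
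Since $g'=-g(w_{i+1}-w_i)-g^2$, it adds $-\alpha_i$ to $w_i^2-w_i'$, adds
$2\alpha_i$ to $w_{i+1}^2-w_i^2$, and adds $\alpha_i$ to
$w_{i+1}^2+w_{i+1}'$. Hence \eqref{eq:chain} holds again with the parameters
$s_i(\alpha_j)$.

\subsection{The expansion at $t=\infty$}

\begin{proposition}
\label{prop:inf}
Let $(w_i)$ be a solution of \eqref{eq:chain} which is meromorphic at
$t=\infty$. There are signs $\eps_i=\pm1$, with $k:=\sum_i\eps_i>0$, and
numbers $r_i\in\C$ such that
\begin{equation}
\label{eq:exp}
w_i=\frac{\eps_i}{2k}\,t+\frac{r_i}{t}+O(t^{-2}).
\end{equation}
With $\sigma_i:=\frac12(\eps_i+\eps_{i+1})\in\{0,\pm1\}$, we have
\begin{equation}
\label{eq:alpha}
k\alpha_i=\sigma_i+\eps_ir_i-\eps_{i+1}r_{i+1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be the largest order of a pole of the $w_i$ at infinity. Since
$\sum w_i=t/2$, we have $p\ge1$. Let $b_i$ be the coefficient of $t^p$ in
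$w_i$. The terms $t^{2p}$ in \eqref{eq:chain} give $b_i^2=b_{i+1}^2$, so
$b_i=\eps_ib$ with $b\ne0$ and $\eps_i=\pm1$. The sum $k$ of five signs is
odd, hence nonzero, and we choose the sign of $b$ so that $k>0$. The leading
term of $\sum w_i$ is $kbt^p$. Thus $p=1$ and $b=1/(2k)$.

Let $e_i$ be the constant term of $w_i$. The terms $t^1$ in \eqref{eq:chain}
show that $e=\eps_ie_i$ is independent of $i$. Then $0=\sum e_i=ke$, so all
$e_i$ vanish, which proves \eqref{eq:exp}. The constant terms in
\eqref{eq:chain}, multiplied by $k$, give \eqref{eq:alpha}.
\end{proof}

\section{Meromorphic Solutions at $t=c\in\C$}

In this section, following Veselov \cite{Veselov}, we study the residues at a
finite point.

\begin{proposition}
\label{prop:c}
Let $(w_i)$ be a solution of \eqref{eq:chain} which is meromorphic at
$t=c\in\C$. Each $w_i$ has at most a simple pole at $c$, and its residue
$\rho_i=\rho_i(c)$ is an integer. At least one $w_i$ is holomorphic at $c$.
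\end{proposition}

\begin{proof}
Suppose that the largest order of a pole is $p\ge2$. Since $2p>p+1$, the
coefficients of $(t-c)^{-p}$ in the five $w_i$ have the same nonzero square.
As before, their sum is nonzero, which contradicts $\sum w_i=t/2$.

The terms $(t-c)^{-2}$ in \eqref{eq:chain} now give
$\rho_i^2-\rho_i=\rho_{i+1}^2+\rho_{i+1}$. Hence, for each $i$,
$$
\rho_{i+1}=-\rho_i\qquad\text{or}\qquad\rho_{i+1}=\rho_i-1 .
$$
Call the step from $i$ to $i+1$ a flip if the first relation holds, and a
shift otherwise. Let $m$ be the number of flips. Going once around the cycle,
we find $\rho_0=(-1)^m\rho_0+l$ for an integer $l\equiv5-m\pmod2$. If $m$
were even, $l$ would be both zero and odd. So $m$ is odd, $l$ is even and
$\rho_0=l/2\in\Z$. All the $\rho_i$ are then integers. If none were zero,
every shift would preserve the sign and every flip would reverse it, so that
$m$ would be even. Hence some $\rho_i$ is zero.
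\end{proof}

\section{The Auxiliary Functions}

In this section, we count the poles of a rational solution. We define
$$
u_i=w_i^2+w_i',\qquad
d_i=\frac12\sum_{c\in\C}\rho_i(c)\bigl(\rho_i(c)-1\bigr).
$$
Since the residues are integers, \emph{each $d_i$ is a nonnegative integer}.
By \eqref{eq:chain} we have $u_{i-1}=w_i^2-w_i'+\alpha_{i-1}$, and therefore
\begin{equation}
\label{eq:u}
u_i-u_{i-1}=2w_i'-\alpha_{i-1},\qquad u_i+u_{i-1}=2w_i^2+\alpha_{i-1}.
\end{equation}

\begin{proposition}
\label{prop:u}
For a rational solution, the coefficient of $t^{-2}$ in the Laurent series of
$u_i$ at $t=\infty$ is $2d_i$.
\end{proposition}

\begin{proof}
Fix $c\in\C$. A derivative has no residue, so by the first relation in
\eqref{eq:u} all the $u_i$ have the same residue at $c$. This residue is
zero, because one of the $u_i$ is holomorphic at $c$ by Proposition
\ref{prop:c}. The partial fraction decomposition of $u_i$ is therefore
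$$
u_i=(\text{a polynomial})+\sum_c\frac{\rho_i(c)(\rho_i(c)-1)}{(t-c)^2},
$$
and the claim follows on expanding at infinity.
\end{proof}

\begin{proposition}
\label{prop:zero}
If all the $d_i$ of a rational solution vanish, then $\alpha_i=\sigma_i/k$
and $f_i=\alpha_it$ for every $i$.
\end{proposition}

\begin{proof}
Every $\rho_i(c)$ is $0$ or $1$, and $\sum_i\rho_i(c)=0$ because
$\sum w_i=t/2$. So all residues vanish and the $w_i$ are polynomials. By
\eqref{eq:exp}, $w_i=\eps_it/(2k)$ and $r_i=0$. Thus $f_i=\sigma_it/k$, and
\eqref{eq:alpha} gives $k\alpha_i=\sigma_i$.
\end{proof}

\section{Necessary Conditions}

In this section, we relate the integers $d_i$ to the parameters. Since
$f_i/t\to\sigma_i/k$ as $t\to\infty$, formula \eqref{eq:key} below is the
identity \eqref{eq:intro}.

\begin{theorem}
\label{thm:key}
Every rational solution satisfies
\begin{gather}
r_i=d_{i-1}-d_i,\label{eq:r}\\
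\sum_i(k\alpha_i+\sigma_i)\,d_i=0.\label{eq:key}
\end{gather}
\end{theorem}

\begin{proof}
Let $q_i$ be the coefficient of $t^{-3}$ in $w_i$ at infinity, and note that
$\sum q_i=0$. By \eqref{eq:exp} and Proposition \ref{prop:u}, the terms
$t^{-2}$ in \eqref{eq:u} give
$$
d_i-d_{i-1}=-r_i,\qquad d_i+d_{i-1}=r_i^2+\frac{\eps_iq_i}{k}.
$$
The first relation is \eqref{eq:r}. Multiply the second by $\eps_i$ and sum
over $i$. The $q_i$ drop out, and \eqref{eq:r} and \eqref{eq:alpha} yield
\begin{align*}
2\sum_i\sigma_id_i=\sum_i\eps_ir_i^2
&=\sum_i\eps_ir_i(d_{i-1}-d_i)\\
&=\sum_i(\eps_{i+1}r_{i+1}-\eps_ir_i)\,d_i
=\sum_i(\sigma_i-k\alpha_i)\,d_i .
\end{align*}
This is \eqref{eq:key}.
\end{proof}

By \eqref{eq:r} the $r_i$ are integers, so \eqref{eq:alpha} gives the
following.

\begin{corollary}
\label{cor:real}
For a rational solution, all the $k\alpha_i$ are integers. In particular, the
parameters are real.
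\end{corollary}

\section{Reduction of the Parameters}

In this section, we consider real parameter vectors, and call two of them
\emph{equivalent} if a B\"acklund transformation takes one to the other.

\subsection{The orbits of real parameters}

We use the standard coordinates for the affine Weyl group of type $A$. Choose
$\lambda=(\lambda_0,\dots,\lambda_4)\in\R^5$ with
$$
\alpha_i=\lambda_{i+1}-\lambda_i\quad(0\le i\le3),\qquad
\alpha_4=\lambda_0+1-\lambda_4 .
$$
It is unique up to adding the same constant to all entries. Let
$\Lambda(\alpha)$ be the multiset of the five $\lambda_i$ in $\R/\Z$,
considered up to a common translation.

\begin{proposition}
\label{prop:orbit}
Two real vectors $\alpha,\tilde\alpha$ are equivalent if and only if
$\Lambda(\alpha)=\Lambda(\tilde\alpha)$. Every real $\alpha$ is equivalent to
a vector with nonnegative entries.
\end{proposition}

\begin{proof}
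For $0\le i\le3$, the map $s_i$ exchanges $\lambda_i$ and $\lambda_{i+1}$.
The map $s_4$ replaces $(\lambda_0,\lambda_4)$ by
$(\lambda_4-1,\lambda_0+1)$, and $\pi$ replaces $\lambda$ by
$(\lambda_1,\dots,\lambda_4,\lambda_0+1)$. All of them preserve $\Lambda$.
Conversely, $s_0,\dots,s_3$ generate all permutations of the entries, and
with $\pi^{\pm1}$ they allow us to add $\pm1$ to any one entry. This proves
the first claim. For the second, use these operations to arrange that
$0\le\lambda_0\le\dots\le\lambda_4<1$.
\end{proof}

\subsection{The orbits of Types A, B and C}

\begin{proposition}
\label{prop:ABC}
A vector $\alpha$ is equivalent to the parameter vector of Type A, B or C in
Theorem \ref{thm:main} if and only if it satisfies {\rm(1)}, {\rm(2)} or
{\rm(3)}, respectively.
\end{proposition}

\begin{proof}
We have $\alpha_i\equiv\lambda_{i+1}-\lambda_i$ modulo $\Z$ for every
$i\in\Z/5\Z$. So $\alpha$ modulo $\Z$ carries the same information as
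$\lambda$ modulo $\Z$ and common translations. By Proposition
\ref{prop:orbit}, we need only arrange each of the three multisets $\Lambda$
around the cycle in all possible ways, and take differences.

\emph{Type A.} Here $\Lambda=\{0,0,0,0,0\}$, which gives (1).

\emph{Type B.} Here $\Lambda=\{0,0,0,\frac13,-\frac13\}$. The two nonzero
entries are at distance one or two on the cycle. So, for some $i$, the vector
$(\lambda_i,\dots,\lambda_{i+4})$ is congruent to $\pm\frac13(0,1,-1,0,0)$ or
to $\pm\frac13(0,1,0,-1,0)$. The differences are the vectors in (2).

\emph{Type C.} Here $\Lambda=\{0,\frac15,\frac25,\frac35,\frac45\}$. Up to
translation there are $4!=24$ arrangements, which give $24$ classes of
$\alpha$ modulo $\Z$. Each class in (3) is among them, since it comes from
$\frac j5(0,1,2,3,4)$ or $\frac j5(0,1,3,4,2)$. On the other hand, (3) lists
$4+20$ distinct classes: in $j(1,2,1,3,3)$ modulo $5$ the only entry which is
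not repeated is $2j$, and its value and position determine $j$ and $i$.
Hence (3) lists all $24$ classes.
\end{proof}

\section{Rational Solutions for Nonnegative Parameters}

In this section, we apply Theorem \ref{thm:key} to the reduced parameters.

\begin{proposition}
\label{prop:nonneg}
Suppose that $\alpha_i\ge0$ for all $i$, and let $f$ be a rational solution
of $A_4^{(1)}(\alpha)$. Then $f_i=\alpha_it$ for all $i$, and a power of
$\pi$ carries $f$ to one of the three solutions in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
Since $\alpha_i\ge0$ and $d_i\ge0$, the identity \eqref{eq:key} gives
\begin{equation}
\label{eq:a}
\sum_i\sigma_id_i\le0 .
\end{equation}
If $\sigma_i=0$, that is, $\eps_{i+1}=-\eps_i$, then \eqref{eq:alpha} reads
$k\alpha_i=\eps_i(r_i+r_{i+1})$. So \eqref{eq:r} gives
\begin{equation}
\label{eq:b}
\eps_i(d_{i-1}-d_{i+1})\ge0\qquad\text{whenever }\sigma_i=0 .
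\end{equation}
As $k>0$, at most two of the signs $\eps_i$ are negative. After applying a
power of $\pi$, we are in one of the four rows below.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(\eps_0,\dots,\eps_4)$ & $k$ & $(\sigma_0,\dots,\sigma_4)$ &
\eqref{eq:a} & \eqref{eq:b}\\
\hline\hline
$(+,+,+,+,+)$ & $5$ & $(1,1,1,1,1)$ & $d_0+\dots+d_4\le0$ & none\\
\hline
$(+,+,+,+,-)$ & $3$ & $(1,1,1,0,0)$ & $d_0+d_1+d_2\le0$ &
$d_4\le d_2,\ d_3\le d_0$\\
\hline
$(+,+,-,+,-)$ & $1$ & $(1,0,0,0,0)$ & $d_0\le0$ &
$\begin{array}{c}d_4\le d_2\le d_0\\ d_1\le d_3\le d_0\end{array}$\\
\hline
$(+,+,+,-,-)$ & $1$ & $(1,1,0,-1,0)$ & $d_0+d_1\le d_3$ &
$d_3\le d_1,\ d_3\le d_0$\\
\hline
\end{tabular}
\end{center}
In the last row $2d_3\le d_0+d_1\le d_3$, so $d_3=0$. Then \eqref{eq:alpha}
and \eqref{eq:r} give $\alpha_3=-1-r_3+r_4=-1-d_2-d_4<0$, so this row does
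not occur. In each of the other rows all the $d_i$ vanish. By Proposition
\ref{prop:zero}, $\alpha_i=\sigma_i/k$ and $f_i=\alpha_it$. These three rows
are the solutions of Types C, B and A, in that order.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a rational solution of $A_4^{(1)}(\alpha)$. By Corollary
\ref{cor:real} and Proposition \ref{prop:orbit}, a B\"acklund transformation
makes the parameters nonnegative. By Proposition \ref{prop:nonneg}, a power
of $\pi$ then gives the solution of Type A, B or C. By Proposition
\ref{prop:ABC}, $\alpha$ satisfies (1), (2) or (3) accordingly. These
conditions exclude one another, so the case determines the type. By
Proposition \ref{prop:nonneg}, the transformed system has only one rational
solution. Since B\"acklund transformations are bijective, the same is true of
$A_4^{(1)}(\alpha)$.

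Conversely, substitution shows that the three pairs $(f,\alpha)$ in the
theorem are solutions. If $\alpha$ satisfies (1), (2) or (3), Proposition
\ref{prop:ABC} provides a B\"acklund transformation which takes one of them
to a rational solution of $A_4^{(1)}(\alpha)$.
\end{proof}

In \cite{Matsuda} the Types A, B, C are also described by the behaviour at
infinity, where they mean $k=1,3,5$ in our notation. The two descriptions
agree because B\"acklund transformations preserve $k$. Indeed, \eqref{eq:exp}
determines $k$ from any single $w_j$, while $s_i$ fixes $w_{i+2}$ and $\pi$
permutes the $w_j$.

\section{The Systems of Type $A_{2n}^{(1)}$}

In this section, we show that the method does not depend on the number five.
Let $N=2n+1\ge3$, and consider
$$
f_i'=f_i\sum_{j=1}^{2n}(-1)^{j-1}f_{i+j}+\alpha_i\quad(i\in\Z/N\Z),
\qquad\sum_if_i=t .
$$
The maps $s_i$ and $\pi$ are defined as before, with $s_i$ fixing $f_j$ and
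$\alpha_j$ for $j\ne i,i\pm1$. Put
$w_i=\frac12\sum_{j=0}^{2n}(-1)^jf_{i+j}$. Sections 1--4 and Proposition
\ref{prop:orbit} hold with $5$ replaced by $N$, since their proofs use only
that $N$ is odd. The table in Section 6 is replaced by the following
argument.

\begin{proposition}
\label{prop:general}
If $\alpha_i\ge0$ for all $i$, then every rational solution of the system of
type $A_{2n}^{(1)}$ satisfies $f_i=\alpha_it$ and $\alpha_i=\sigma_i/k$ for
all $i$.
\end{proposition}

\begin{proof}
Regard all sequences as $N$-periodic on $\Z$. Define a walk by $h_0=0$ and
$h_i-h_{i-1}=\eps_i$, so that $h_{i+N}=h_i+k$. Fix $h\in\Z$. Since $k>0$, the
walk visits $h$ at finitely many times $i_1<\dots<i_m$, where $m\ge1$, and
$\eps_{i_1}=\eps_{i_m+1}=1$.

Let $a<b$ be two consecutive visits, and put $y_i=h_i-h$, so that
$y_a=y_b=0$. As $2\sigma_i=y_{i+1}-y_{i-1}$, the sum
$\sum_{i=a}^by_i\sigma_i$ telescopes to zero. By \eqref{eq:alpha}, summation
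by parts and \eqref{eq:r},
$$
k\sum_{i=a}^by_i\alpha_i=\sum_{i=a+1}^b(y_i-y_{i-1})\eps_ir_i
=\sum_{i=a+1}^br_i=d_a-d_b .
$$
For $a<i<b$, the sign of $y_i$ is $\eps_{a+1}=-\eps_b$. Since all
$\alpha_i\ge0$, it follows that $\eps_{a+1}d_a+\eps_bd_b=|d_a-d_b|$. Adding
over the consecutive visits, we obtain
$$
2\sum_{i:\,h_i=h}\sigma_id_i
=d_{i_1}+\sum_{\nu=1}^{m-1}|d_{i_\nu}-d_{i_{\nu+1}}|+d_{i_m}.
$$
The right side is nonnegative, and it is zero only if all the $d_{i_\nu}$
vanish. Now sum over $h=0,\dots,k-1$. Each class modulo $N$ contains exactly
one $i$ with $0\le h_i<k$, so the total is $2\sum_{i\in\Z/N\Z}\sigma_id_i$.
This is at most zero by \eqref{eq:key}. Hence all the $d_i$ vanish, and
Proposition \ref{prop:zero} applies.
\end{proof}

Exactly as in Section 7, we deduce the following corollary. That all rational
solutions come from such linear ones was first proved, by way of Oblomkov's
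theorem, in \cite[Theorem 7.10]{GGM}.

\begin{corollary}
For each $\alpha$, the system of type $A_{2n}^{(1)}$ has at most one rational
solution. Every rational solution is a B\"acklund transform of a solution
$f_i=\sigma_it/k$, $\alpha_i=\sigma_i/k$, where the cyclic sequence of signs
$(\eps_i)$ has no two adjacent minus signs.
\end{corollary}

\end{document}
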